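\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\Dg}{\mathrm{Dg}}
\newcommand{\germ}[1]{\langle #1\rangle}

\begin{document}

\title[Hilbert's fifth problem for simplicial manifolds]{Hilbert's fifth problem for simplicial manifolds\\
(and the topological invariance of 1-jets)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
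\tableofcontents{}

\section{Introduction}

A topological group that is a manifold is a Lie group, and a continuous homomorphism of Lie groups is smooth. The first statement is the solution of Hilbert's fifth problem by Gleason, Montgomery and Zippin \cite{gle,mz}; the second is a theorem of \'E.~Cartan. Together they say that the Lie algebra, although it is defined by differentiation, belongs to the topological group. We shall prove the same for higher groups and their $L_\infty$-algebras.

A Lie $\infty$-group is a Kan simplicial manifold with one vertex \cite{hen}. \v Severa \cite{sev} discovered that it has a 1-jet, which is an $L_\infty$-algebra. The Kan condition also makes sense for topological manifolds, and we call the resulting objects \emph{locally Euclidean $\infty$-groups}. Our main result (Theorem \ref{thm:main}) is that the forgetful functor
\[
\mbox{Lie $\infty$-groups}\to\mbox{locally Euclidean $\infty$-groups}
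\]
is an equivalence, when the objects on both sides are regarded as stacks. In other words, every locally Euclidean $\infty$-group is Morita equivalent to a finite-dimensional Lie $\infty$-group, and continuous morphisms, together with all homotopies between them, can be made smooth in an essentially unique way. The same is true for $n$-groups, for every $n$. As a consequence, every locally Euclidean $\infty$-group has an $L_\infty$-algebra, and Lie $\infty$-groups that are homeomorphic as simplicial spaces have isomorphic 1-jets (Theorem \ref{thm:jet}).

The classical theorem cannot be applied directly, since the manifolds in sight are not groups and the groups in sight are not known to be manifolds. The idea is to attach to a locally Euclidean $\infty$-group a sequence of locally compact group germs, its \emph{local homotopy groups}. Their one-parameter subgroups can be lifted to the manifolds of simplices, and this bounds their dimensions. Each of them is then a product of a Lie group and a profinite group. The profinite factors are excluded by computing one space in two ways. Once all the local homotopy groups are known to be Lie, we climb the Postnikov tower, using a regularization theorem for cochains on Kan simplicial manifolds.

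We use the structure theory of locally compact groups \cite{mz}, its local version due to Goldbring and van den Dries \cite{gol,dg}, Michael's selection theorem \cite{mic}, and two basic computations of condensed cohomology \cite{sch}. Hilbert's problem for transitive 1-groupoids was studied by Ra\'zny \cite{raz}. For an ordinary Lie group, the comparison of continuous and smooth cohomology is due to van Est and Hochschild--Mostow \cite{hm} and, with more general coefficients, to Wagemann--Wockel \cite{ww}. It settles the case of 2-groups that are given in advance as extensions of Lie groups. Our use of Postnikov towers and of good covers follows the work of Henriques \cite{hen} and Rogers--Wolfson \cite{rw} on Lie's third theorem. The double complex in the appendix is modelled on the one used for the van Est theorem, for which see Cabrera--del Hoyo \cite{cdh}.

\section{Introductory example -- 2-groups}

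Let $X_\bullet$ be a locally Euclidean 2-group. By filling horns we get a multiplication on the manifold $X_1$, at least near the unit. It is associative only up to homotopy, and by itself it carries no information (Example \ref{exa:cosk}). The true groups are $\pi_1$, which is $X_1$ modulo homotopy, and $\pi_2$, which is the set of triangles with trivial boundary.

If $X_\bullet$ is smooth, the map sending a homotopy to its two ends has constant rank. The homotopy classes in $X_1$ are then unions of leaves of a foliation, the local leaf space $A_1$ is a local Lie group, and $A_2=\pi_2$ is a submanifold of $X_2$. The Lie algebras of $A_1$ and $A_2$ are the two cohomology groups of the 1-jet.

Without smoothness there is no rank. We shall see that $A_1$ can still be defined, but only as the image of a manifold under an open map, and such maps can raise the dimension. Of $A_2$ we know only that it is a locally compact group acting freely on the manifold $X_2$. We thus have to exclude, for instance, that $A_1$ is an infinite-dimensional torus or that $A_2$ is the group of $p$-adic integers.

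The second problem is an instance of the Hilbert--Smith conjecture, a proof of which was recently announced in \cite{hs}. We shall not use it. Our argument relies on the simplicial structure instead, and it applies to the lower homotopy groups as well, which do not come with an action on any manifold.

\section{Notation}

Manifolds are Hausdorff and paracompact, and their components are finite-dimensional. A continuous map $E\to B$ is a \emph{submersion} if near every point of $E$ it is isomorphic over $B$ to a projection $B\times\R^d\to B$.

If $X=X_\bullet$ is a simplicial space and $K$ a finite simplicial set, we put $X(K)=\Hom(K,X)$. In particular, $X_{m,k}=X(\Lambda^m_k)$ is the space of horns. A \emph{locally Euclidean $\infty$-group} is a simplicial topological manifold $X$ such that $X_0$ is a point and all the \emph{horn maps} $X_m\to X_{m,k}$ are surjective submersions. It is an \emph{$n$-group} if the horn maps are bijective for $m>n$. \emph{Lie} $\infty$-groups and $n$-groups are defined in the same way, with smooth manifolds and smooth submersions. We write $Y^\tp$ for a Lie $\infty$-group $Y$ with its smooth structure forgotten, and $*$ for the totally degenerate simplex of any dimension.

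If $K\subset L$ are subcomplexes of a simplex and both are cones with the same apex, then $L$ is obtained from $K$ by filling horns. Hence $X(L)\to X(K)$ is a surjective submersion of manifolds.

A \emph{germ} $S$ is the germ of a locally compact Hausdorff space at a point $s$. For a space $E$ we denote by
\[
E\germ{S}
\]
the set of germs of continuous maps $S\to E$. If $E$ has a base point,
\[
E[S]\subset E\germ{S}
\]
is the set of \emph{pointed} germs, i.e.\ of those that send $s$ to the base point. For a compact space $C$, the symbol $(C\times\N)^+$ denotes the one-point compactification of $C\times\N$, or its germ at infinity. We put $T=\N^+$. Thus $E\germ{T}$ consists of tails of convergent sequences and $E[T]$ of tails of \emph{null sequences}.

\section{Reminder on stacks (and the main theorem)}\label{sec:stacks}

Our reference is \cite{lur}. Let $\St^0$ and $\St^\infty$ be the $\infty$-categories of sheaves of spaces on topological and on smooth manifolds, with respect to open covers. A locally Euclidean (or Lie) $\infty$-group $X$ has a colimit $|X|$ in $\St^0$ (or in $\St^\infty$), which is a pointed connected stack. Two $\infty$-groups are \emph{Morita equivalent} if their stacks are equivalent. We need the following standard facts.

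The stalk of $|X|$ at the germ $S$ of a manifold is the simplicial set $X\germ{S}$ (with smooth germs in the Lie case). The stalks of the homotopy sheaf $\pi_q|X|$ are therefore the groups $\pi_qX\germ{S}$.

Since manifolds are locally finite-dimensional, every stack $\cX$ is the limit of its Postnikov truncations $\tau_{\le q}\cX$ \cite[\S\S7.2.1, 7.2.3]{lur}. If $\cX$ is pointed and connected then $\tau_{\le1}\cX=B\pi_1\cX$, and for $q\ge2$ the map $\tau_{\le q}\cX\to\tau_{\le q-1}\cX$ is a $q$-gerbe whose band is the $\pi_1\cX$-module $\pi_q\cX$. The $q$-gerbes over a stack $\cY$ with band $\Pi$ are classified by $H^{q+1}(\cY,\Pi)$. A gerbe has a section iff its class vanishes, and then the homotopy groups of its space of sections are the groups $H^{q-i}(\cY,\Pi)$ \cite[\S7.2.2]{lur}. For $\cY=|Y|$ there is a spectral sequence
\begin{equation}\label{eq:ss}
E_1^{i,j}=NH^j(Y_i,\Pi)\ \Rightarrow\ H^{i+j}(|Y|,\Pi),
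\end{equation}
where $N$ denotes the normalized part, i.e.\ the common kernel of the pullbacks by the degeneracies.

Finally, a stack on topological manifolds can be evaluated on smooth manifolds. This gives a functor $u^*:\St^0\to\St^\infty$. It does not change stalks, it commutes with truncations, and
\begin{equation}\label{eq:adj}
\Map(|Y^\tp|,\cX)\simeq\Map(|Y|,u^*\cX),
\end{equation}
as both sides are the homotopy limit of the spaces $\cX(Y_m)$.

\begin{thm}\label{thm:main}
Let $1\le n\le\infty$.
\begin{enumerate}
\item For every locally Euclidean $n$-group $X$ there is a Lie $n$-group $Y$ such that $|Y^\tp|\simeq|X|$.
\item For any Lie $\infty$-groups $Y'$ and $Y$ the map
\[
\Map_{\St^\infty}(|Y'|,|Y|)\to\Map_{\St^0}(|Y'^{\,\tp}|,|Y^\tp|)
\]
is a homotopy equivalence, and so is the corresponding map between spaces of pointed morphisms. In particular, the $Y$ in (1) is unique up to smooth Morita equivalence.
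\end{enumerate}
\end{thm}

Sections \ref{sec:local}--\ref{sec:repr} contain the local part of the proof. Part (2) is proved in Section \ref{sec:morph} and part (1) in Section \ref{sec:models}.

\section{Local homotopy groups}\label{sec:local}

From now on $X$ is a locally Euclidean $\infty$-group. By Tietze's theorem, a submersion $E\to B$ has the following property.
\begin{itemize}
\item[(T)] Given a germ $S\to B$ and a closed subgerm $S'\subset S$, every lift $S'\to E$ extends to a lift $S\to E$.
\end{itemize}
Applied to the horn maps, (T) says that $X\germ{S}\to X\germ{S'}$ is a Kan fibration. If $S'$ is the point $s$, its target is the underlying Kan complex $X^\delta$ of $X$, its fibre is $X[S]$, and the constant germs form a section. Hence $X\germ{S}$ and $X[S]$ are Kan complexes with one vertex, and
\begin{equation}\label{eq:split}
\pi_qX\germ{S}=\pi_qX[S]\rtimes\pi_qX^\delta .
\end{equation}
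The next lemma will replace the constant rank theorem.

\begin{lem}\label{lem:fill}
Let $p:E\to B$ be a Kan fibration between Kan complexes with one vertex, and suppose that it is surjective on $\pi_m$. If $\beta:\partial\Delta^m\to E$ has a filler, then it has a filler over any given filler of $p\beta$.
\end{lem}

\begin{proof}
Up to homotopy relative to the boundary, the fillers of $\beta$ form a torsor under $\pi_mE$ and those of $p\beta$ a torsor under $\pi_mB$. The image of some filler of $\beta$ is therefore homotopic to the given filler, and we lift the homotopy.
\end{proof}

Let us fix $q\ge1$ and define the spaces of spheres and of homotopies,
\begin{align*}
Z=Z_q&=\{x\in X_q;\ d_ix=*\mbox{ for all }i\},\\
H=H_q&=\{h\in X_{q+1};\ d_ih=*\mbox{ for }i<q,\ \ d_qh\in Z,\ \ d_{q+1}h\in Z\}.
\end{align*}
They are locally compact and metrizable. The maps $\sigma=d_q$ and $\tau=d_{q+1}$ from $H$ to $Z$ are base changes of horn maps, so they are submersions, and $s_q$ is a section of both. The group $\pi_qX[S]$ is $Z[S]$ modulo the relation given by $H[S]$, and similarly for unpointed germs.

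Choose a compact neighbourhood $K$ of $*$ in $H$, and put
\[
R=(\sigma,\tau)(K)\subset Z\times Z .
\]

\begin{lem}\label{lem:seq}
Two null sequences $(a_j)$, $(b_j)$ in $Z$ are equal in $\pi_qX[T]$ iff $(a_j,b_j)\in R$ for all large $j$.
\end{lem}

\begin{proof}
A null sequence of homotopies lies eventually in $K$. Conversely, let $h_j\in K$ be a point over $(a_j,b_j)$ which is closest to $*$ in some metric. Along any subsequence on which $h_j$ converges, the two sequences are equal in $\pi_qX\germ{T}$, and hence by (\ref{eq:split}) in $\pi_qX[T]$. By the choice of $h_j$ the limit must be $*$. As $K$ is compact, $h_j\to*$.
\end{proof}

It follows that every sufficiently small open neighbourhood $U$ of $*$ in $Z$ has these properties:
\begin{itemize}
\item $U$ is relatively compact and $s_q(U)$ lies in the interior $K^\circ$ of $K$,
\item $R\cap(U\times U)$ is an equivalence relation,
\item every point of $R\cap(U\times U)$ is the image of a point of $K^\circ$.
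\end{itemize}
Indeed, if one of the last two failed in arbitrarily small neighbourhoods, the counterexamples would form null sequences contradicting the lemma. Let
\[
\kappa:U\to A_q=U/R
\]
be the quotient map, and put $1=\kappa(*)$. The saturation of an open set $V\subset U$ is $U\cap\sigma(K^\circ\cap\tau^{-1}V)$, so $\kappa$ is open. Since $R$ is closed, $A_q$ is a second countable locally compact Hausdorff space. By Lemma \ref{lem:seq} its germ at $1$ does not depend on $K$ or $U$.

\begin{prop}\label{pro:germ}
The germ of $A_q$ at $1$ is a group germ, commutative if $q\ge2$, and $\kappa$ induces natural homomorphisms
\[
\kappa:\pi_qX[S]\to A_q[S].
\]
For $S=T$ this homomorphism is bijective.
\end{prop}

\begin{proof}
The map is well defined because a pointed germ of a homotopy takes values in $K$. For $S=T$ it is surjective since $\kappa$ is open, and injective by Lemma \ref{lem:seq}.

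Let $\mu:Z\times Z\to Z$ be a pointed germ representing the product of the two projections in $\pi_qX[Z\times Z]$, and let $\iota:Z\to Z$ represent the inverse of the identity map in $\pi_qX[Z]$. By naturality they induce the group operations in every $\pi_qX[S]$. Near $*$ they respect $R$ and satisfy the group axioms modulo $R$ (and commutativity if $q\geq2$), since otherwise null sequences would again give a contradiction. They therefore descend to $A_q$, and the resulting operations are continuous because $\kappa$ is open.
\end{proof}

We call the germ $A_q$ the \emph{$q$-th local homotopy group} of $X$.

\section{Lifting of paths}\label{sec:paths}

We shall use Michael's finite-dimensional selection theorem \cite[Theorem 1.2]{mic} in the following form. The hypothesis is a sequential way of saying that the fibres form an equi-$LC^{d-1}$ family.

\begin{thm}[Michael]\label{thm:michael}
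Let $p:E\to B$ be an open continuous surjection of locally compact metrizable spaces, and let $d\ge0$. Suppose the following for all $k$ with $0\le k<d$ and all $e\in E$: if maps $\phi_j:\mathbb{S}^k\to E$ converge uniformly to $e$ and each has its image in a fibre of $p$, then a subsequence extends to maps of the disc $\mathbb{D}^{k+1}$ into the same fibres, converging uniformly to $e$.

Then every germ $S\to B$, with $S$ compact metrizable of dimension $\le d$, lifts to $E$, and the value of the lift at $s$ can be prescribed.
\end{thm}

\begin{lem}\label{lem:paths}
For any pointed germs of paths $\gamma_1,\dots,\gamma_d:\R\to A_q$, the germ
\[
\R^d\to A_q,\qquad(t_1,\dots,t_d)\mapsto\gamma_1(t_1)\cdots\gamma_d(t_d)
\]
lifts to a pointed germ $\R^d\to Z_q$.
\end{lem}

\begin{proof}
Lifts can be multiplied using $\mu$, so it is enough to lift one path. We check the hypothesis of Theorem \ref{thm:michael} for $\kappa:U\to A_q$ in dimension one.

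Let $a_j,b_j\to z\in U$ with $(a_j,b_j)\in R$. After passing to a subsequence, $a_j$ and $b_j$ are joined by a convergent sequence of homotopies. By Lemma \ref{lem:fill} for $X\germ{T}\to X^\delta$ they are then joined by homotopies $h_j$ converging to $s_qz$. The points $h_j$ and $s_qa_j$ lie in the same fibre of the submersion $\sigma$. For large $j$ they are thus connected in this fibre by paths converging uniformly to $s_qz\in K^\circ$. The images of these paths under $\tau$ connect $b_j$ with $a_j$ in a fibre of $\kappa$, and they converge uniformly to $z$.
\end{proof}

\begin{prop}\label{pro:findim}
The germ $A_q$ is isomorphic to the germ of $G_q\times D_q$, where $G_q$ is a 1-connected Lie group and $D_q$ is a metrizable profinite group.
\end{prop}

\begin{proof}
Every locally compact local group is locally isomorphic to a topological group \cite{dg}, so $A_q$ is the germ of a locally compact group $G$. By the Gleason--Yamabe theorem we can replace $G$ with an open subgroup which has arbitrarily small compact normal subgroups $N$ with $G/N$ a Lie group. Moreover, one-parameter subgroups of $G/N$ lift to $G$ \cite[Chapter IV]{mz}.

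Lift the one-parameter subgroups given by a basis of the Lie algebra of $G/N$. Their product is an injective germ $\R^d\to A_q$, where $d=\dim G/N$. By Lemma \ref{lem:paths} it lifts to an injective germ $\R^d\to X_q$, so $d$ is at most the dimension of $X_q$ at $*$.

Choose $N$ for which $d$ is maximal. For any smaller $N'$ the compact Lie group $N/N'$ is finite. Hence $N$ is profinite and $G$ is a limit of finite coverings of $G/N$. The universal cover $G_q$ of the identity component of $G/N$ therefore maps to $G$. Being connected, it centralizes the totally disconnected normal subgroup $N$, and $G_q\times N\to G$ is a local isomorphism. We put $D_q=N$.
\end{proof}

For $q\ge2$ the group $G_q$ is a vector space, and after shrinking $D_q$ we can suppose that it is commutative.

\section{Why are there no $p$-adic subgroups?}\label{sec:padic}

Let
\[
S_p=(\Delta^p\times\N)^+,
\]
where $\Delta^p$ is here the topological simplex. These germs form a cosimplicial object, with $S_0=T$. If $M$ is a pointed manifold, the simplicial set $M[S_\bullet]$ is contractible: by (T), every boundary of a simplex in it has a filler. If $D$ is profinite, $D[S_\bullet]$ is the constant simplicial set $D[T]$. We want to play these two facts against each other.

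We do not yet know that $\pi_qX[S_p]=A_q[S_p]$. We shall therefore map $X[S_p]$ to a space for which this formula does hold, by allowing all surjections of compact spaces as covers.

Recall from \cite{sch} that a condensed set (group, homotopy type) is a sheaf on compact Hausdorff spaces for such covers. It is determined by its values on extremally disconnected spaces, which are the projective objects. We need the following two results \cite[Theorems 3.2 and 3.3]{sch}, the first of which goes back to Dyckhoff. For a compact Hausdorff space, condensed cohomology with discrete coefficients is equal to sheaf cohomology, and condensed cohomology with coefficients in the topological group $\R$ vanishes in positive degrees.

Let $\cC$ be the colimit of $X_\bullet$ in condensed homotopy types, and let $P_q=\pi_q\cC$. If $S$ is extremally disconnected, then $\cC(S)$ is the Kan complex of continuous maps $S\to X_\bullet$, and $P_q(S)$ is the set of maps $S\to Z_q$ modulo maps $S\to H_q$. For a germ $S$ we define $\cC\germ{S}$ and $P_q\germ{S}$ as colimits over the compact neighbourhoods of $s$, and we let $P_q[S]$ be the kernel of the evaluation at $s$.

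A map from an extremally disconnected space to $A_q$ lifts to $U$, and two lifts are joined by a map to $K$. We thus have a morphism $A_q\to P_q$, and it is a homomorphism near $1$.

\begin{lem}\label{lem:cond}
For every germ $S$ the map $A_q[S]\to P_q[S]$ is bijective.
\end{lem}

\begin{proof}
Suppose that $f,g\in A_q[S]$ have the same image. Then on an extremally disconnected cover of a neighbourhood of $s$ they have lifts to $U$ that are joined by a map to $H$. If $f\ne g$, choose points $x_j\in S$ such that $f(x_j)\ne g(x_j)$ and both sequences tend to $1$. Lift these two sequences to null sequences $a_j,b_j$ in $U$. Then $a_j$ is joined to $b_j$ by three homotopies, which stay in a compact subset of $H$. A subsequence gives $[a]=[b]$ in $\pi_qX\germ{T}$, and so in $\pi_qX[T]=A_q[T]$, a contradiction.

Now let $\xi\in P_q[S]$. Choose an extremally disconnected cover $p:S'\to S$ on which $\xi$ is given by a map to $Z$. By (\ref{eq:split}), near every $s'\in p^{-1}(s)$ the section $p^*\xi$ comes from a pointed germ $a:(S',s')\to A_q$. By injectivity, $a=1$ on a neighbourhood of $s'$ in $p^{-1}(s)$. Patching over a clopen partition, we get a map $a$ which represents $p^*\xi$ near $p^{-1}(s)$ and is equal to $1$ on $p^{-1}(s)$. By injectivity again, its two pullbacks to $S'\times_SS'$ agree near the fibre over $s$. Hence $a$ descends to a neighbourhood of $s$.
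\end{proof}

\begin{lem}\label{lem:vanish}
If $q\ge2$ and $i>0$, the colimit of the condensed cohomology groups $H^i(S,P_q)$ over the compact neighbourhoods $S$ of infinity in $S_p$ is zero.
\end{lem}

\begin{proof}
After shrinking $D_q$, the local homomorphism $A_q\to P_q$ extends to a homomorphism $G_q\times D_q\to P_q$ (to define it at $v\in G_q$, take $k$ times its value at $v/k$ for large $k$). By Lemma \ref{lem:cond}, all sections of its kernel and of its cokernel over extremally disconnected spaces are locally constant, so these two groups are discrete. It is thus enough to prove the claim for discrete groups, for $\R$ and for $D_q$.

In the first two cases it follows from the results quoted above. For the third, write $D_q$ as the limit of a tower of surjections of finite groups $F_k$. Our germ has a basis of neighbourhoods homeomorphic to $(\Delta^p\times\N)^+$. Such a space has no higher cohomology with coefficients in $F_k$, and its groups $H^0(S,F_k)$ form a tower of surjections. Its higher cohomology with coefficients in $D_q=R\lim F_k$ therefore vanishes.
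\end{proof}

\begin{prop}\label{pro:lie}
Every $A_n$ is the germ of a Lie group.
\end{prop}

\begin{proof}
The functor $\cC\mapsto\cC\germ{S_p}$ preserves fibre sequences. By Lemma \ref{lem:vanish} it sends $K(P_q,q)$ to $K(P_q\germ{S_p},q)$ for $q\ge2$. Induction over the Postnikov tower gives
\[
\pi_q\bigl((\tau_{\le n}\cC)\germ{S_p}\bigr)=P_q\germ{S_p}\qquad(1\le q\le n).
\]
Evaluation at infinity maps $(\tau_{\le n}\cC)\germ{S_p}$ to $\tau_{\le n}X^\delta$, and it has a section. Let $W_p$ be the component of the base point in its homotopy fibre. Then $W_\bullet$ is a simplicial object in pointed connected spaces, and by Lemma \ref{lem:cond}
\[
\pi_qW_\bullet=A_q[S_\bullet]=G_q[S_\bullet]\times D_q[T]\qquad(1\le q\le n),
\]
while the higher homotopy groups vanish. The first factor is a contractible simplicial group and the second is constant. As the $W_p$'s are connected, there is a spectral sequence $\pi_p\pi_qW_\bullet\Rightarrow\pi_{p+q}|W_\bullet|$ \cite[Theorem B.5]{bf}. It degenerates and gives
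\[
\pi_n|W_\bullet|=D_n[T].
\]

We have natural maps $X[S_p]\to W_p$, which induce $\kappa$ on homotopy groups. By Proposition \ref{pro:germ}, the composition
\[
X[T]\to W_0\to|W_\bullet|
\]
is surjective on $\pi_n$. On the other hand, it factors through the realization of the bisimplicial set $X_\bullet[S_\bullet]$, which is contractible because every $X_m[S_\bullet]$ is. So $D_n[T]$ is trivial, i.e.\ the metrizable group $D_n$ is discrete.
\end{proof}

\section{Representability of homotopy groups}\label{sec:repr}

We can now finish the local part of the proof.

\begin{thm}\label{thm:local}
For every $q\ge1$ and every germ $S$ of a finite-dimensional compact metrizable space, $\kappa:\pi_qX[S]\to A_q[S]$ is an isomorphism.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:paths} to the canonical coordinates of the second kind on the Lie group germ $A_q$. We get a pointed local section of $U\to A_q$, so $\kappa$ is surjective for every $S$. We prove injectivity by induction on $d=\dim S$, for all $q$ at once. Put
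\[
B=\kappa^{-1}(1)\subset U,\qquad E=\{h\in K^\circ;\ \sigma h=*,\ \tau h\in U\}.
\]
We have to lift a pointed germ $S\to B$ along the surjection $\tau:E\to B$, so let us check the hypotheses of Theorem \ref{thm:michael}.

Let $h\in E$ and let $b_j\to\tau h$ in $B$. A subsequence of $b_j$ is joined to $*$ by a convergent sequence in $K$. By Lemma \ref{lem:fill} it is then joined to $*$ by homotopies converging to $h$. Hence $\tau:E\to B$ is open, which suffices if $d=0$.

Now let $k<d$, and let $\phi_j:\mathbb{S}^k\to E$ converge uniformly to $h$, with $\tau\phi_j$ equal to a constant $b_j$. Put
\[
C=(\mathbb{D}^{k+1}\times\N)^+\ \supset\ C'=(\mathbb{S}^k\times\N)^+.
\]
The faces $(*,\dots,*,b)$ define a map $\beta:\partial\Delta^{q+1}\to X\germ{C}$. It has a filler, namely the sequence of values of the $\phi_j$'s at one point of the sphere. The sequence $\phi$ is a filler of the image of $\beta$ in $X\germ{C'}$, and what we need is a filler of $\beta$ over $\phi$. By Lemma \ref{lem:fill} and (\ref{eq:split}) it exists if
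\[
\pi_{q+1}X[C]\to\pi_{q+1}X[C']
\]
is surjective. As $\dim C'<d$, the target is $A_{q+1}[C']$. The source maps onto $A_{q+1}[C]$, which maps onto $A_{q+1}[C']$ by Tietze's theorem.
\end{proof}

The smooth counterpart is much easier.

\begin{prop}\label{pro:smooth}
Let $X=Y^\tp$ for a Lie $\infty$-group $Y$, and let $S$ be the germ of a smooth manifold. Then $\kappa$ identifies $\pi_q$ of the Kan complex of smooth pointed germs $S\to Y_\bullet$ with the group of smooth pointed germs $S\to A_q$.
\end{prop}

\begin{proof}
The tangent bundles $TY_m$ form a Kan complex $TY$, and $TY\to Y^\delta$ is a Kan fibration with a section. Suppose by induction that $Z=Z_q$ is a submanifold of $Y_q$ whose tangent vectors are exactly the $q$-spheres of $TY$; this is clear for $Z_1=Y_1$. Then $H$ is a manifold, $\sigma$ and $\tau$ are smooth submersions, and the tangent vectors of $H$ are the homotopies in $TY$.

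For $b\in Z$ let $F_b\subset T_bZ$ be the set of vectors homotopic to $0_b$. By Lemma \ref{lem:fill}, $F_b=\tau_*(\ker\sigma_*)$ at every $h\in H$ with $\tau h=b$. By the same lemma, applied over $s_qb$, the quotient $T_bZ/F_b$ is the fibre of $\pi_qTY\to\pi_qY^\delta$ over $[b]$. Choose a smooth germ $\lambda:(Z,*)\to(Z,b)$ representing the product of the constant germ $b$ with the identity germ. Its differential induces the multiplication by $[0_b]$ in $\pi_qTY$, and thus an isomorphism $T_*Z/F_*\to T_bZ/F_b$.

It follows that $(\sigma,\tau):H\to Z\times Z$ has locally constant rank. Its fibre $Z_{q+1}$ therefore satisfies the inductive hypothesis. Moreover, near the base point $R$ is a submanifold and $H\to R$ is a submersion. By Godement's criterion $A_q$ is a smooth germ and $\kappa$ is a submersion. The germs $\mu$ and $\iota$ can be chosen smooth, so this smooth structure is that of the Lie group germ $A_q$. Smooth local sections of $U\to A_q$ and of $H\to R$ now give the surjectivity and the injectivity.
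\end{proof}

\section{Sheaves of Lie type}\label{sec:type}

A sheaf of groups $\Pi$ on topological manifolds is \emph{of Lie type} if there is a 1-connected Lie group $G$ and a homomorphism $\epsilon:G\to\Pi$ which is bijective on pointed germs. Its stalks are then
\[
\Pi\germ{S}=G[S]\rtimes\Pi(pt).
\]
Let $\Pi^\sm\subset u^*\Pi$ be the subsheaf of sections which are locally of the form $\epsilon(g)\pi$, with $g$ a smooth map to $G$ and $\pi\in\Pi(pt)$.

Continuous local homomorphisms of Lie groups are smooth. Hence $\Pi^\sm$ is a sheaf of groups, it does not depend on $\epsilon$, and it is functorial in $\Pi$. A homomorphism of sheaves of Lie type is invertible as soon as it is invertible on $\Pi^\sm$, since it is then bijective on points and gives a local isomorphism of the Lie groups.

\begin{prop}\label{pro:type}
The homotopy sheaves of $|X|$ are of Lie type. If $Y$ is a Lie $\infty$-group then $\pi_q|Y|=(\pi_q|Y^\tp|)^\sm$.
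\end{prop}

\begin{proof}
A local section of $\kappa$ defines a section $\epsilon_0$ of $\Pi=\pi_q|X|$ near $1\in G_q$. By Theorem \ref{thm:local} it is a local homomorphism and it is bijective on pointed germs. As $G_q$ is 1-connected, its values extend to a homomorphism of abstract groups $\phi:G_q\to\Pi(pt)$, and the sections $x\mapsto\phi(g)\epsilon_0(g^{-1}x)$ glue to a section $\epsilon$ over $G_q$. On the germ of $\epsilon_0$, conjugation by $\phi(g)$ agrees with conjugation by $g$; this is true for small $g$, and therefore for all $g$. Hence $\epsilon$ is a homomorphism. The second claim is Proposition \ref{pro:smooth}.
\end{proof}

To compare the cohomology of $\Pi^\sm$ with that of $u^*\Pi$ we need a regularization theorem.

\begin{prop}\label{pro:reg}
Let $Y$ be a Lie $\infty$-group and $V$ a finite-dimensional smooth representation of $\pi_1|Y|$. Then the inclusion of the complex of smooth cochains $C^\infty(Y_\bullet,V)$ into the complex of continuous cochains $C^0(Y_\bullet,V)$ is a quasi-isomorphism.
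\end{prop}

Its proof is independent of the rest of the paper and is given in Appendix \ref{sec:app}.

\begin{lem}\label{lem:coh}
Let $\Pi_1$ and $\Pi$ be of Lie type, with $\Pi$ a commutative $\Pi_1$-module. Then $\Pi^\sm$ is a $\Pi_1^\sm$-module. For every Lie $\infty$-group $Y$ and every homomorphism $\pi_1|Y|\to\Pi_1^\sm$, the map
\[
H^*(|Y|,\Pi^\sm)\to H^*(|Y|,u^*\Pi)
\]
is bijective.
\end{lem}

\begin{proof}
Let $G_1\to\Pi_1$ and $\epsilon:V\to\Pi$ be as in the definition; $V$ is a vector space. For $\gamma\in\Pi_1\germ{S}$, the germ $\gamma(x)\cdot\epsilon(v)$ on $S\times V$ is pointed, so it is $\epsilon(\alpha(x,v))$ for a unique pointed germ $\alpha$. By uniqueness $\alpha$ is additive in $v$, and hence linear in $v$. This defines a homomorphism $\rho:\Pi_1\to GL(V)$ for which $\epsilon$ is equivariant, first for small $v$ and then, by additivity, for all $v$.

The restriction of $\rho$ to $G_1$ is continuous, so $\rho$ is smooth on $\Pi_1^\sm$. The map $V\rtimes G_1\to\Pi\rtimes\Pi_1$ shows that $\Pi\rtimes\Pi_1$ is of Lie type. The group $(\Pi\rtimes\Pi_1)^\sm$ contains $\Pi_1^\sm$ and meets $u^*\Pi$ in $\Pi^\sm$, which proves the first claim.

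On stalks we see that $\epsilon$ induces an isomorphism of $\Pi_1^\sm$-modules
\[
C^0(-,V)/C^\infty(-,V)\cong u^*\Pi/\Pi^\sm .
\]
The sheaves $C^0(-,V)$ and $C^\infty(-,V)$ are fine on every $Y_i$, so by (\ref{eq:ss}) their cohomology on $|Y|$ is computed by cochains. By Proposition \ref{pro:reg} their quotient has no cohomology.
\end{proof}

\section{Continuous morphisms are smooth}\label{sec:morph}

Let $\cX\in\St^0$ and $\cY\in\St^\infty$ be pointed and connected, and let the homotopy sheaves $\Pi_q$ of $\cX$ be of Lie type. We call a pointed map $\cY\to u^*\cX$ a \emph{smoothing} if it identifies $\pi_q\cY$ with $\Pi_q^\sm$ for all $q$. By Proposition \ref{pro:type}, the canonical map $|Y|\to u^*|Y^\tp|$ is a smoothing. In view of (\ref{eq:adj}), part (2) of Theorem \ref{thm:main} is thus a special case of the following.

\begin{prop}\label{pro:ff}
If $\cY\to u^*\cX$ is a smoothing and $Y'$ is a Lie $\infty$-group, then
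\[
\Map(|Y'|,\cY)\to\Map(|Y'|,u^*\cX)
\]
is a homotopy equivalence, and the same holds for pointed maps.
\end{prop}

\begin{proof}
A smoothing is an equivalence on $pt$, so the pointed and the unpointed claims are equivalent. By the convergence of Postnikov towers it is enough to treat the truncations $\tau_{\le q}\cY\to u^*\tau_{\le q}\cX$, and we do it by induction on $q$.

For $q=1$ the pointed claim says that every homomorphism $\pi_1|Y'|\to u^*\Pi_1$ takes values in $\Pi_1^\sm$. This is clear for constant sections. On pointed germs the homomorphism is given by a continuous local homomorphism of Lie groups, which is smooth.

For $q\ge2$ fix a map $|Y'|\to\tau_{\le q-1}\cY$, which we may suppose pointed. Its lifts to $\tau_{\le q}\cY$ are the sections of a gerbe over $|Y'|$ with band $\Pi_q^\sm$. The lifts of its image to $u^*\tau_{\le q}\cX$ are the sections of the induced gerbe with band $u^*\Pi_q$. By Lemma \ref{lem:coh}, the two classes vanish simultaneously, and when they do the two spaces of sections have the same homotopy groups.
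\end{proof}

\section{Smooth models}\label{sec:models}

To prove part (1) of Theorem \ref{thm:main} we have to represent cohomology classes by cocycles, while keeping control of the simplices of low dimension.

Let $Y$ be a Lie $\infty$-group, and let $\Dg_i\subset Y_i$ be the set of degenerate simplices. We say that $Y$ is \emph{good in dimension $i$} if $Y_i$ is a disjoint union of contractible manifolds and of an open set having $\Dg_i$ as a deformation retract. This is automatic for $i=0$.

The set $\Dg_i$ is the union of the closed submanifolds $N_j=s_jY_{i-1}$. The map $e_j=s_jd_{j+1}$ is a retraction of $Y_i$ onto $N_j$, and by the simplicial identities
\begin{equation}\label{eq:retr}
e_j(N_k)\subset N_k\quad\mbox{for }k<j .
\end{equation}

\begin{lem}\label{lem:good}
If $Y$ is good in dimension $i$ and $\Pi$ is commutative and of Lie type, then $NH^j(Y_i,\Pi^\sm)=0$ for $j>0$.
\end{lem}

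\begin{proof}
The map $C^\infty(-,V)\to\Pi^\sm$ has constant kernel and cokernel, its source is fine, and normalization is exact. We can therefore replace $\Pi^\sm$ with a constant sheaf. Then $H^j(Y_i)=H^j(\Dg_i)$ for $j>0$, and it remains to see that $H^j(\Dg_i)$ injects into $\bigoplus_kH^j(N_k)$. By (\ref{eq:retr}), $e_k$ retracts $N_0\cup\dots\cup N_{k-1}$ onto its intersection with $N_k$. The Mayer--Vietoris sequence for adding $N_k$ thus has zero connecting maps, and the claim follows by induction on $k$.
\end{proof}

\begin{lem}\label{lem:refine}
For every $i\ge1$ there is a morphism of Lie $\infty$-groups $\tilde Y\to Y$ which induces an equivalence of stacks and is an isomorphism in dimensions $<i$, and such that $\tilde Y$ is good in dimension $i$. If $Y$ is an $(i+1)$-group then so is $\tilde Y$.
\end{lem}

\begin{proof}
We first check that near any $y\in Y_i$ the $N_j$'s passing through $y$ can be linearized simultaneously. Start with a chart $\phi:Y_i\to T_yY_i$ centred at $y$ and tangent to the identity. For these $j$'s, in increasing order, replace $\phi$ with
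\[
\phi-(1-de_j)\circ\phi\circ e_j,
\]
where $de_j$ is the differential at $y$. The new chart is tangent to the identity and maps $N_j$ to $T_yN_j$. By (\ref{eq:retr}) it still maps the earlier $N_k$'s to their tangent spaces.

The $N_j$'s thus define a Whitney stratification, and $Y_i$ has a triangulation with $\Dg_i$ as a subcomplex \cite{gor}. Let $U_0$ be an open regular neighbourhood of $\Dg_i$, and complete it to an open cover of $Y_i$ by contractible sets.

A point of $\tilde Y_m$ is a simplex $y\in Y_m$ together with a choice, for every $i$-dimensional face of $\Delta^m$, of a member of the cover containing that face of $y$. When a simplicial operator collapses an $i$-face, we assign $U_0$ to it. The relative matching map $\tilde Y_m\to Y_m\times_{Y(\partial\Delta^m)}\tilde Y(\partial\Delta^m)$ is our open cover for $m=i$ and is invertible otherwise. All the claims follow from this.
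\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $\cX=|X|$ and $\Pi_q=\pi_q\cX$. Choose a set $\Sigma_q\ni1$ of representatives for the right cosets of $\epsilon(G_q)$ in $\Pi_q(pt)$, and consider the pointed manifold $M_q=G_q\times\Sigma_q$. The map
\[
M_q\to\Pi_q^\sm,\qquad a=(g,\pi)\mapsto\bar a=\epsilon(g)\pi
\]
is a torsor under the constant sheaf $\ker\epsilon$. Its base change to any manifold is therefore a covering.

We shall construct a tower of Lie $(q+1)$-groups $Y^{(q)}$ with compatible smoothings
\[
|Y^{(q)}|\to u^*\tau_{\le q}\cX,
\]
such that $Y^{(q)}$ is good in dimensions $\le q$ and $Y^{(q)}\to Y^{(q-1)}$ is an isomorphism in dimensions $<q$. We start with $Y^{(0)}=pt$.

For $q=1$, let $W_m$ be the sheaf of families $(a_{ij})_{0\le i<j\le m}$ in $M_1$ with $\bar a_{ij}\bar a_{jk}=\bar a_{ik}$; collapsed edges are given the base point. Then $W_1=M_1$, the horn maps in dimension 2 are coverings, and the higher ones are invertible. So $W$ is a Lie 2-group, and $|W|=B\Pi_1^\sm$. We get $Y^{(1)}$ from $W$ by Lemma \ref{lem:refine}.

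Let $q\ge2$. Using Lemma \ref{lem:refine}, refine $Y^{(q-1)}$ to a Lie $(q+1)$-group $Y'$ which is good in dimensions $\le q$. The pullback of $u^*\tau_{\le q}\cX$ to $|Y'|$ is a gerbe with band $u^*\Pi_q$. By Lemma \ref{lem:coh} it is induced from a gerbe $\cY\to|Y'|$ with band $\Pi_q^\sm$, and the resulting map $\cY\to u^*\tau_{\le q}\cX$ is a smoothing. By (\ref{eq:ss}) and Lemma \ref{lem:good}, the class of $\cY$ is represented by a normalized cocycle $c\in\Pi_q^\sm(Y'_{q+1})$.

Let $W_m$ be the sheaf of pairs $(y,a)$, where $y\in Y'_m$ and $a$ assigns an element of $M_q$ to every $q$-dimensional face of $\Delta^m$, subject to the equation
\[
\delta_y\bar a=y^*c
\]
in the normalized cochains of $\Delta^m$ with values in $\Pi_q^\sm$. Here $\delta_y$ is the coboundary twisted by the action of the edges of $y$, and collapsed faces are again given the base point. With $\Pi_q^\sm$ in place of $M_q$ this would be the usual twisted product, which presents the gerbe with class $[c]$. Passing to $M_q$ changes only the matching map in dimension $q$, and changes it by an epimorphism. Hence $|W|\simeq\cY$.

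The relative horn map
\[
W_m\to Y'_m\times_{Y'_{m,k}}W_{m,k}
\]
is a projection with fibre $M_q$ for $m=q$. It is a covering for $m=q+1$, because the equation determines $\bar a$ on the missing face. It is invertible for all other $m$; for $m=q+2$ this uses $\delta c=0$. By induction on $m$, all the $W_m$ are manifolds, and $W$ is a Lie $(q+1)$-group. One more application of Lemma \ref{lem:refine}, in dimension $q$, gives $Y^{(q)}$.

If $n=\infty$, let $Y$ be the limit of the tower, which stabilizes in each dimension. It is a Lie $\infty$-group with a smoothing $|Y|\to\lim u^*\tau_{\le q}\cX=u^*\cX$.

If $n<\infty$, then $\cX=\tau_{\le n}\cX$, and $\Pi_n$ is represented by the topological group $Z_n$. Its germ is $A_n$, so it is a Lie group. Let $Y$ be the simplicial sheaf obtained from $Y^{(n)}$ by identifying simplices that are homotopic relative to the $(n-1)$-skeleton. It has the same stack as $Y^{(n)}$, it has unique horn fillers in dimensions $>n$, and it agrees with $Y^{(n-1)}$ in dimensions $<n$. Since $Y^{(n-1)}$ is an $n$-group with trivial $\pi_n$, its $n$-simplices are determined by their boundaries. The epimorphism $Y_n\to Y_n^{(n-1)}$ is therefore a torsor under the Lie group $Z_n$, i.e.\ a smooth principal bundle. So $Y$ is a Lie $n$-group with a smoothing $|Y|\to u^*\cX$.

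In both cases (\ref{eq:adj}) gives a map $|Y^\tp|\to\cX$. By Proposition \ref{pro:type} it induces isomorphisms on the sheaves $\Pi_q^\sm$, hence on all homotopy sheaves, and so it is an equivalence.
\end{proof}

\section{The 1-jet as a topological invariant}

Recall from \cite{sev} that the 1-jet of a simplicial manifold $Y$ is the presheaf of simplicial maps into $Y$ from the nerves of the submersions $\R^{0|1}\times N\to N$. If $Y_0$ is a point, it is represented by a non-positively graded $L_\infty$-algebra $\mathrm{Lie}(Y)$; see \cite{lrwz,cdh} for complete proofs, which do not assume that $Y$ is truncated. By its definition, $\mathrm{Lie}(Y)$ is a functor of the germ of $Y$ at the points $*$. Its underlying complex is the normalization of the simplicial vector space $T_*Y_\bullet$, with the $q$-th term placed in degree $1-q$. The proof of Proposition \ref{pro:smooth} shows that $H^{1-q}(\mathrm{Lie}(Y))=T_*Z_q/F_*$ is the Lie algebra of $A_q$.

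\begin{thm}\label{thm:jet}
Every locally Euclidean $\infty$-group $X$ has an $L_\infty$-algebra $\mathrm{Lie}(X)$, which is finite-dimensional in each degree and is well defined up to quasi-isomorphism by the rule $\mathrm{Lie}(X)=\mathrm{Lie}(Y)$ if $|X|\simeq|Y^\tp|$. Every pointed map $|X'|\to|X|$ gives an $L_\infty$-morphism $\mathrm{Lie}(X')\to\mathrm{Lie}(X)$, which induces on cohomology the differentials of the maps between local homotopy groups.

If two Lie $\infty$-groups are isomorphic as simplicial topological spaces, their 1-jets are isomorphic $L_\infty$-algebras.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main}, for the first two claims it is enough to differentiate a pointed map $f:|Y'|\to|Y|$ of smooth stacks. In this proof all germs are smooth. Taking stalks, and their fibres over the values at $pt$, we get from $f$ a morphism $Y'[-]\to Y[-]$ in the homotopy category of simplicial presheaves on germs of manifolds. The source is represented in dimension $m$ by the germ $Y'_m$. The morphism is thus given by a point of the homotopy limit of the cosimplicial Kan complex
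\[
m\mapsto Y[Y'_m].
\]
This cosimplicial object is Reedy fibrant. Indeed, near $*$ the horn maps of $Y$ are projections with Euclidean fibres, so the claim reduces to the surjectivity of the matching maps of the cosimplicial vector space $\R[Y'_\bullet]$, and this holds for every cosimplicial group \cite[X.4.9]{bk}.

The homotopy limit is therefore the totalization, whose vertices are exactly the strict morphisms of simplicial germs $Y'\to Y$. We get such a morphism which induces the same maps on the $A_q$'s as $f$ does, and we take its 1-jet. If $f$ is an equivalence, this 1-jet is a quasi-isomorphism.

Finally, let $Y'$ and $Y$ be homeomorphic. Their 1-jets are then quasi-isomorphic. They also have the same dimension in each degree, since these dimensions are determined by those of the manifolds $Y_m$ at $*$. An $L_\infty$-algebra is isomorphic to the sum of its minimal model and an acyclic complex with zero brackets \cite[\S4.5]{kon}, so the two 1-jets are isomorphic.
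\end{proof}

\section{Examples}

\begin{example}\label{exa:cosk}
Morita equivalence cannot be replaced with isomorphism in Theorem \ref{thm:main}. Let $M$ be a pointed topological manifold, and let $X_m=M^{m(m+1)/2}$ be the space of all labellings of the edges of $\Delta^m$ by points of $M$. This is a locally Euclidean 2-group, in which any multiplication on $M$ is a choice of horn fillers. If $M$ admits no smooth structure, $X$ is not isomorphic to any $Y^\tp$. It is Morita equivalent to the trivial group.
\end{example}

\begin{example}
Homotopy sheaves need not be Lie groups, which is the reason for working with germs. Let $X$ be the nerve of the crossed module $\mathbb{Q}\to\R$, with $\mathbb{Q}$ discrete. Then $\pi_1|X|=\R/\mathbb{Q}$, and the quotient topology on this group is trivial. The local homotopy group $A_1$ is the germ of $\R$.
\end{example}

\begin{example}
Let $G$ be a Lie group, $V$ a representation, and $c:G^{n+1}\to V$ a normalized continuous cocycle, $n\ge2$. The twisted product of the nerve of $G$ with $K(V,n)$ is a locally Euclidean $n$-group. Its $L_\infty$-algebra is $\mathfrak{g}\oplus V[n-1]$, where the $(n+1)$-ary bracket is the van Est image of any smooth cocycle cohomologous to $c$. In this case the theorem says only that such a cocycle exists and that its class is unique, which is the classical result \cite{hm}.
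\end{example}

\begin{example}
Some transitivity assumption is needed, such as our $X_0=pt$. Any topological manifold, smoothable or not, is a constant Kan simplicial manifold. Also, the flows on $\R$ of $x\,\partial_x$ and of $x^3(1+x^2)^{-1}\partial_x$ are topologically conjugate. The nerves of their action groupoids are thus homeomorphic, but their 1-jets are Lie algebroids whose anchors vanish to different orders.
\end{example}

\begin{example}
On the other hand, the spaces $X_m$ do not have to be manifolds. The proof of Theorem \ref{thm:main}(1) uses only that they are locally compact, metrizable and locally finite-dimensional, and that the horn maps are surjective and have property (T). The last condition holds if the horn maps are locally fibrewise retracts of projections $B\times\R^d\to B$. Such a simplicial Euclidean neighbourhood retract with one vertex therefore also presents, in $\St^0$, the stack of a unique Lie $\infty$-group.
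\end{example}

\appendix

\section{Proof of Proposition \ref{pro:reg}}\label{sec:app}

For a Lie group one regularizes a cochain by adding a vertex and averaging over its position. For a Lie $\infty$-group we have to average over all cones on a given simplex, and the measures on the spaces of cones must be compatible with the face maps. We first construct such measures; they need not be positive.

If $F\to B$ is a smooth submersion, a \emph{measure on $F$ over $B$} will mean a smooth real density along the fibres whose support is proper over $B$. Measures can be pulled back along maps $B'\to B$ and pushed forward along submersions over $B$. By a partition of unity, every surjective submersion has a measure of mass one on each fibre.

\begin{lem}\label{lem:meas}
Let $I$ be a non-empty finite set. Let $\alpha\mapsto F_\alpha$ be a contravariant diagram of manifolds over $B$, indexed by the subsets of $I$, such that $F_\emptyset\to B$ and the maps $F_\alpha\to\lim_{\beta\subsetneq\alpha}F_\beta$ for $\alpha\neq\emptyset$ are surjective submersions. Let $\nu_\alpha$ ($\alpha\ne I$) be measures on $F_\alpha$ over $B$ which are compatible with push-forwards. Then they are the push-forwards of a measure on $F_I$.
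\end{lem}

\begin{proof}
We use induction on $|I|$. Fix $v\in I$. For $\alpha\subset I\setminus v$ we construct a measure $t_\alpha$ on $F_{\alpha\cup v}$ over $F_\alpha$, of mass one, whose push-forward to $F_\alpha\times_{F_\beta}F_{\beta\cup v}$ is the pullback of $t_\beta$ for every $\beta\subset\alpha$. We choose $t_\emptyset$ arbitrarily. If $\alpha\ne\emptyset$ and the $t_\beta$ are known for smaller $\beta$, we obtain $t_\alpha$ from the inductive hypothesis, applied to the diagram
\[
\beta\mapsto F_\alpha\times_{F_\beta}F_{\beta\cup v}\qquad(\beta\subset\alpha)
\]
over $F_\alpha$. Its matching maps are base changes of those of $F$.

Multiplication by $t_\alpha$ is a linear map $t^v$ from measures on $F_\alpha$ to measures on $F_{\alpha\cup v}$. It is a right inverse of the push-forward, and by Fubini's theorem it commutes with the push-forwards given by $\beta\subset\alpha$.

Now take the elements $v\in I$ one after another, and each time subtract from the family $\nu$ the push-forwards of the measure $t^v\nu_{I\setminus v}$ on $F_I$. This makes $\nu_{I\setminus v}$ zero. If $\nu_{I\setminus w}$ is already zero then it remains zero, as it changes by $t^v\nu_{I\setminus\{v,w\}}=0$. In the end the whole family vanishes, and the sum of the subtracted measures is the one we need.
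\end{proof}

The representation $V$ gives vector bundles on the $Y_m$'s which are compatible with all simplicial maps. We leave them out of the notation and speak simply of functions. Put $Y_{-1}=pt$. For $p,q\ge-1$, not both equal to $-1$, we regard $Y_{p+q+1}$ as $Y(\Delta^p\star\Delta^q)$, where $\star$ is the join, and we consider the submersion $Y_{p+q+1}\to Y_p$ given by the front face. Let
\[
E^{p,q}
\]
be the space of continuous functions on $Y_{p+q+1}$ which have continuous derivatives of all orders along the fibres of this submersion. Thus
\[
E^{p,-1}=C^0(Y_p),\qquad E^{-1,q}=C^\infty(Y_q).
\]
The faces in $\Delta^p$ and in $\Delta^q$ map fibres to fibres, so their alternating sums $\delta'$ and $\delta''$ make $E$ into an augmented double complex. Let $E_\infty\subset E$ be the subcomplex of smooth functions.

For fixed $p\ge0$ the complexes $E^{p,\bullet}$ and $E_\infty^{p,\bullet}$ (with $\bullet\ge-1$) are exact. They are contracted by the pullback along the degeneracy $s_p$, which is a map over $Y_p$.

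Let us prove that for fixed $q\ge0$ the complexes $E^{\bullet,q}$ and $E_\infty^{\bullet,q}$ are exact as well. Write $W(K)=Y(K\star\Delta^q)$ and $W_p=W(\Delta^p)$, so that $W_{-1}=Y_q$. Any inclusion $K\subset L$ of subcomplexes of a simplex gives a surjective submersion $W(L)\to W(K)$. We claim that there are measures $\mu_p$ of mass one on
\[
d_0:W_{p+1}\to W_p\qquad(p\ge-1)
\]
such that $d_{i+1}$ sends the measure $\mu_p$ over $w$ to the measure $\mu_{p-1}$ over $d_iw$, for $0\le i\le p$. Indeed, we choose $\mu_{-1}$ arbitrarily. For $p\ge0$ we write $\Delta^{p+1}=\Delta^0\star\Delta^p$ and apply Lemma \ref{lem:meas} with
\[
I=\{0,\dots,p\},\qquad B=W_p,\qquad F_\alpha=W\bigl(\Delta^p\cup(\Delta^0\star\Delta^\alpha)\bigr),
\]
where $\nu_\alpha$ is the pullback of $\mu_{|\alpha|-1}$.

Let $h$ be the integration along the fibres of $d_0$ with respect to these measures. Their compatibility gives
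\[
h\delta'+\delta'h=\mathrm{id}.
\]
Clearly $h$ preserves smooth functions. To see that it maps $E^{p+1,q}$ to $E^{p,q}$, notice that
\[
W_{p+1}\to Y_{p+1}\times_{Y_p}W_p
\]
is a submersion. For $p\ge0$ it is the restriction to the union of two faces with a common vertex. For $p=-1$ it is just $d_0$, because $Y_0$ is a point.

We can therefore choose local coordinates $a$ on $Y_p$, $(a,b)$ on $W_p$, $(a,c)$ on $Y_{p+1}$ and $(a,b,c,e)$ on $W_{p+1}$. A function $f\in E^{p+1,q}$ has continuous derivatives of all orders in $(b,e)$. Using a partition of unity, $hf$ is locally a finite sum of integrals of $f$ over $(c,e)$ against smooth compactly supported densities. It thus has continuous derivatives of all orders in $b$, i.e.\ $hf\in E^{p,q}$.

We get a commutative diagram, where the total complexes are taken over $p,q\ge0$:
\[
\begin{array}{ccccc}
C^\infty(Y_\bullet)=E_\infty^{\bullet,-1} & \to & \mathrm{Tot}\,E_\infty & \leftarrow & E_\infty^{-1,\bullet}\\
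\downarrow & & \downarrow & & \|\\
C^0(Y_\bullet)=E^{\bullet,-1} & \to & \mathrm{Tot}\,E & \leftarrow & E^{-1,\bullet}
\end{array}
\]
All four horizontal arrows are quasi-isomorphisms, and hence so is the left vertical one. \qed

\end{document}
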